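\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathcal]{eucal}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
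\numberwithin{equation}{section}

\begin{document}

\title[Multipliers for strict ergodicity]
{Limit periodic functions and multipliers for strict ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that on a finitely generated group the multipliers for strict ergodicity within the distal functions are exactly the uniform limits of periodic functions. For $\Z$ this corrects a theorem of Glasner, according to which they are constant. We also determine these multipliers for all countable abelian groups, and we show that on any countable group they form a separable algebra of almost periodic functions. We then extend the other half of Glasner's theorem from $\Z$ to every countably infinite group: the unrestricted multipliers are the constants. Along the way we prove that a minimal distal flow of a finitely generated group has either one or infinitely many ergodic measures, and that every countably infinite group has a free strictly ergodic flow.
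\end{abstract}

\maketitle

\section{Introduction}

Furstenberg asked whether some algebra of strictly ergodic distal functions is universal. Glasner \cite{G} approached this question through the functions that can be adjoined to every strictly ergodic algebra, which he called multipliers. His Theorem 3.3 states that on $\Z$ the multipliers are constant, both in the class of all flows and in the class of distal flows. We will see that the first assertion holds for every countably infinite group. The second has to be corrected, because $n\mapsto(-1)^n$ is a multiplier in the distal class.

Throughout, $G$ is a countably infinite discrete group, and a {\em flow} is an action of $G$ by homeomorphisms on a compact Hausdorff space. Measures are regular Borel probability measures unless we say otherwise. A flow is {\em strictly ergodic} if it is minimal and has exactly one invariant measure. It is {\em distal} if no pair of distinct points has an orbit closure that meets the diagonal, and {\em free} if no $g\ne e$ has a fixed point.

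For $f\in\ell^\infty(G)$ let $X_f\subset\C^G$ be the orbit closure of $f$ under the shift $(hf)(g)=f(gh)$. As in \cite{G}, $f$ is a {\em multiplier for strict ergodicity} if, for every strictly ergodic flow $Y$ and every $y\in Y$, the orbit closure of $(f,y)$ in $X_f\times Y$ is strictly ergodic. It is a {\em multiplier within $\Dcal$}, the algebra of distal functions, if this orbit closure is strictly ergodic and distal whenever $Y$ is. We denote the two sets of multipliers by $\Scal_0$ and $\Scal_0^d$. A function is {\em periodic} if it factors through a finite quotient of $G$. The uniform limits of periodic functions form the algebra $\Pcal$ of {\em limit periodic} functions.

In Section \ref{sec-per} we prove that a minimal distal flow of a finitely generated group with finitely many ergodic measures has only one, and we deduce that $\Pcal\subset\Scal_0^d$. In Section \ref{sec-distal} we prove the opposite inclusion, so that
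$$
\Scal_0^d=\Pcal\quad\text{for every finitely generated group.}
$$
We also compute $\Scal_0^d$ for every countable abelian group, where it is either $\Pcal$ or $\C$. For an arbitrary countable group we show that $\Scal_0^d$ is separable and consists of almost periodic functions, but we do not obtain an exact description. In Section \ref{sec-free} we construct a free strictly ergodic $G$-flow disjoint from a given metric minimal flow. This is used in Section \ref{sec-const} to prove that
$$
\Scal_0=\C\quad\text{for every countably infinite group.}
$$

\begin{rmk}
\begin{enumerate}
\item
The gap in \cite{G} lies in Theorem 3.5 there. The skew product used in its proof is measurably conjugate to the rotation of $\T^2$ by $(\al,\beta)$, which is not ergodic when $\beta$ is rational. Corollary \ref{cor-per} shows that no other construction can replace it. The case of irrational $\beta$ is not affected.
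\item
Glasner's proof that $\Scal_0=\C$ uses Lehrer's mixing version \cite{Le} of the Jewett--Krieger theorem. The Jewett--Krieger theorem holds for amenable groups (see \cite{W25}), and there are uniquely ergodic Toeplitz subshifts over residually finite groups \cite{CCG}. For general countable groups one has minimal models \cite{W12}, free minimal flows with an invariant measure \cite{El}, and free minimal flows disjoint from a given metric minimal flow \cite{GTWZ}. We know of no earlier construction of a free strictly ergodic flow in this generality.
\item
Minimal distal flows with many ergodic measures go back to Furstenberg \cite{F61}. Rautio \cite{R} counted the ergodic measures on the universal minimal distal flow of $\Z$.
\end{enumerate}
\end{rmk}

We end the introduction with some notation. For a minimal flow $X$ and $x\in X$, let $al(X,x)$ be the algebra of functions $g\mapsto F(gx)$ with $F\in C(X)$. A shift invariant unital $C^*$-subalgebra $\Acal\subset\ell^\infty(G)$ has a Gelfand space $|\Acal|$, which is a flow with a base point, and inclusions of algebras correspond to homomorphisms preserving base points. In particular $|\Pcal|$ is the profinite completion $\widehat G$. We fix finite symmetric sets $e\in S_1\subset S_2\subset\cdots$ with union $G$, and let $G_n$ be the subgroup generated by $S_n$.

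\section{Limit periodic functions are multipliers within $\Dcal$}\label{sec-per}

Let $\pi:V\to W$ be a homomorphism of minimal flows, and put $R_\pi=\{(x,x'):\pi x=\pi x'\}$. We call $\pi$ {\em almost periodic} if the diagonal $\Delta$ has a base of invariant neighborhoods in $R_\pi$, and {\em finite} if $\Delta$ is open in $R_\pi$. A finite extension has finite fibers and is almost periodic. We call $\pi$ a {\em $K$-extension} if the compact group $K$ acts continuously and freely on $V$ from the right, this action commutes with $G$, and $W=V/K$.

We use the following classical facts; see \cite{F63,E,A,dV}.

\begin{thm}\label{facts}
\begin{enumerate}
\item[(i)] A distal flow is a union of minimal sets. Subflows, products and factors of distal flows are distal. Homomorphisms of minimal distal flows are open.
\item[(ii)] An almost periodic extension of minimal flows has the form $\tilde V/L\to W$, where $\tilde V\to W$ is a $K$-extension and $L$ is a closed subgroup of $K$.
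\item[(iii)] A homomorphism $V\to W$ of minimal distal flows has a largest intermediate factor that is almost periodic over $W$. This factor differs from $W$ unless $V=W$.
\end{enumerate}
\end{thm}

In a $K$-extension every measure on the base has a unique $K$-invariant lift, its {\em Haar lift}. By (ii), (iii) and transfinite induction, invariant measures therefore lift through all homomorphisms of minimal distal flows. In particular, factors of strictly ergodic distal flows are strictly ergodic.

Let us call a minimal distal flow $X$ a {\em multiplier} if all minimal subsets of $X\times Y$ are strictly ergodic whenever $Y$ is strictly ergodic and distal. Each such minimal set projects onto $X$, so $f\in\Scal_0^d$ if and only if $X_f$ is a multiplier. Multipliers are closed under factors, by the lifting of measures, and under inverse limits. A minimal subset of a product of two multipliers is a multiplier, as one sees by applying the definition twice. Hence $\Scal_0^d$ is a shift invariant $C^*$-algebra, and $|\Scal_0^d|$ is a multiplier.

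Finite generation will enter through the following condition on $G$.
\begin{itemize}
\item[$(*)$] There is a finite symmetric set $S\ni e$ such that, in every distal flow, every $S$-invariant clopen set is $G$-invariant.
\end{itemize}

\begin{lem}\label{star}
Condition $(*)$ holds if $G$ is finitely generated. It also holds if $G$ is abelian and $G/G_n$ is divisible for some $n$.
\end{lem}

\begin{proof}
The first case is clear. In the second, take $S=S_n$ and let $A$ be an $S$-invariant clopen set in a distal flow. The map $x\mapsto(1_A(gx))_{g\in G}$ sends each minimal set onto a minimal distal subshift on which $G_n$ acts trivially. Suppose this subshift is not a point. Then it has a nontrivial equicontinuous factor, which is zero dimensional because the factor map is open. So it has a nontrivial finite factor. This is impossible, since a divisible group has no proper subgroup of finite index. Thus each minimal set lies in $A$ or misses $A$.
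\end{proof}

For finitely generated groups, part (i) of the next lemma goes back to Sacker and Sell \cite{SS}; see also \cite{MWW}.

\begin{lem}\label{finite}
Assume $(*)$, and let $\pi:V\to Y$ be a finite extension of minimal distal flows.
\begin{enumerate}
\item[(i)] If $Y\to Y'$ is almost periodic, then so is $V\to Y'$.
\item[(ii)] If $Y=\varprojlim Y_i$, then for some $i$ there is an intermediate factor $V\to V_i\to Y_i$ such that $V_i\to Y_i$ is finite and $V\to Y\times V_i$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Ucal$ be an open symmetric neighborhood of the diagonal in $V\times V$, and let $\Ucal'$ be the closure of $S\Ucal\cup(\Ucal\circ\Ucal)$. Take $\Ucal$ so small that $\Ucal'\cap R_\pi=\Delta$. The compact set $C=(\pi\times\pi)(\Ucal'\setminus\Ucal)$ then misses the diagonal of $Y$.

Let $N\subset Y\times Y$ be a closed invariant set that misses $C$, and let $\tilde N$ be its preimage in $V\times V$. The set
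$$
\Ecal=\tilde N\cap\Ucal=\tilde N\cap\Ucal'
$$
is clopen in the distal flow $\tilde N$ and is $S$-invariant. By $(*)$ it is $G$-invariant.

For (i), take for $N$ a small closed invariant neighborhood of the diagonal in $R_{Y\to Y'}$. Then $\Ecal$ is an invariant neighborhood of the diagonal in $R_{V\to Y'}$. It lies in $\Ucal$, which is arbitrarily small.

For (ii), take $N=R_{Y\to Y_i}$, which misses $C$ for large $i$. Since $\Ecal\circ\Ecal\subset\tilde N\cap\Ucal'=\Ecal$, the set $\Ecal$ is a closed invariant equivalence relation. It is open in $\tilde N$, and $\Ecal\cap R_\pi=\Delta$. Put $V_i=V/\Ecal$.
\end{proof}

\begin{thm}\label{dichotomy}
Assume $(*)$. A minimal distal flow with only finitely many ergodic measures is strictly ergodic.
\end{thm}

\begin{proof}
Let $X$ be such a flow and consider its Furstenberg tower. Thus $X_0$ is a point, $X_{\al+1}$ is the largest factor of $X$ that is almost periodic over $X_\al$, and we take inverse limits at limit ordinals.

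We first note that if $\al\ge1$ and $X\to V\to X_\al$ with $V\to X_\al$ finite, then $V=X_\al$. For a successor $\al$ this follows from Lemma \ref{finite}(i) and the maximality of $X_\al$. For a limit $\al$, Lemma \ref{finite}(ii) provides a finite extension $V_\beta\to X_\beta$ with $\beta<\al$. By maximality $V_\beta$ is a factor of $X_{\beta+1}$, and hence of $X_\al$. So the injectivity of $V\to X_\al\times V_\beta$ gives $V=X_\al$.

We now show by induction that each $X_\al$ is uniquely ergodic. This property passes to inverse limits. Suppose that $\nu$ is the only invariant measure on $X_\al$. Write $X_{\al+1}=\tilde V/L$ as in Theorem \ref{facts}(ii), and let $m$ be the Haar lift of $\nu$ to $\tilde V$. Let $\Ical$ be the space of signed measures on $\tilde V$ that are invariant under both $G$ and $L$. It is identified with the space of invariant signed measures on $X_{\al+1}$. Since these lift to $X$, the space $\Ical$ is finite dimensional.

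Write $\la k$ for the image of $\la$ under $k\in K$. For a continuous, conjugation invariant probability density $\phi$ on $K$ put
$$
T_\phi\la=\int_K\phi(k)\,\la k\,dk .
$$
This operator commutes with $G$ and $K$, so it preserves $\Ical$. It tends to the identity of $\Ical$ as the support of $\phi$ shrinks to $e$. Fix a $\phi$ for which it is invertible on $\Ical$.

Let $\la=T_\phi\la'$ with $\la'\in\Ical$. The measure $|\la'|$ is $G$-invariant, so $\int|\la'|k\,dk=\|\la'\|\,m$. Therefore
\begin{equation}\label{density}
|\la|\le\|\phi\|_\infty\|\la'\|\,m,\qquad
|\la k-\la|\le\|\phi(\cdot\,k^{-1})-\phi\|_\infty\|\la'\|\,m .
\end{equation}
Suppose that $\la$ corresponds to an ergodic measure on $X_{\al+1}$. Then $d\la/dm$ is an invariant function on $X_{\al+1}$, so it is constant $\la$-a.e. Thus $d\la/dm=c1_A$ for some $c>0$ and some set $A$. The density of $\la k$ also takes only the values $0$ and $c$, and \eqref{density} forces $\la k=\la$ for all $k$ near $e$.

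Finitely many such $\la$ span $\Ical$. Hence $\Ical$ is fixed pointwise by an open subgroup $K_1\supset L$, and its elements are determined by their images on $\tilde V/K_1$. This flow is a factor of $X_{\al+1}$ and a finite extension of $X_\al$. It equals $X_\al$ if $\al\ge1$, and it is a finite orbit if $\al=0$. In both cases it is uniquely ergodic, and therefore so is $X_{\al+1}$.
\end{proof}

\begin{cor}\label{cor-per}
If $(*)$ holds, then $\Pcal\subset\Scal_0^d$. In particular, if a $\Z$-flow $(Y,T)$ is strictly ergodic and distal and $T^k$ is minimal, then $T^k$ is strictly ergodic.
\end{cor}

\begin{proof}
Let $Q$ be a finite quotient of $G$, with uniform measure $m_Q$, and let $(Y,\nu)$ be strictly ergodic and distal. Every invariant measure on $Q\times Y$ projects to $\nu$, so it is at most $|Q|\,(m_Q\times\nu)$. Distinct ergodic measures are mutually singular, so there are at most $|Q|$ of them. By Theorem \ref{dichotomy}, every minimal subset of $Q\times Y$ is strictly ergodic. Thus $Q$ is a multiplier, and so is the inverse limit $\widehat G$. For the last assertion take $Q=\Z/k\Z$.
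\end{proof}

\section{The multipliers within $\Dcal$}\label{sec-distal}

We now ask whether there are multipliers other than those just found.

\begin{thm}\label{main-d}
\begin{enumerate}
\item[(i)] For every countable $G$, the algebra $\Scal_0^d$ is separable and consists of almost periodic functions.
\item[(ii)] If $G$ is finitely generated, then $\Scal_0^d=\Pcal$.
\item[(iii)] Let $G$ be abelian. If $G$ has a finitely generated subgroup with divisible quotient, then $\Scal_0^d=\Pcal$. Otherwise $\Scal_0^d=\C$.
\end{enumerate}
\end{thm}

For example, $\Scal_0^d=\Pcal\ne\C$ for $\Z^d$, for free groups of finite rank and for $\Z[1/2]$. On the other hand $\Scal_0^d=\C\ne\Pcal$ for $\bigoplus_{\N}\Z$, so finite generation cannot be omitted from (ii).

To show that a flow is not a multiplier, we conjugate it by a measurable but discontinuous map in such a way that the action stays continuous. Glasner does this for rotations, using Furstenberg's cocycle \cite{F61}. We use approximation by conjugation, in the spirit of \cite{AK} and \cite{Li}.

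In the next three lemmas $\pi:V\to W$ is a $K$-extension of metric, strictly ergodic, distal flows, with invariant measures $\mu$ and $\nu$. The group $K$ is a compact Lie group, possibly finite, with a bi-invariant metric $d_K$. The formula $\rho(x,xk)=d_K(e,k)$ defines a continuous function on $R_\pi$.

A {\em gauge map} is a homeomorphism $h$ of $V$ that commutes with $K$ and satisfies $\pi h=\pi$. Gauge maps and elements of $G$ preserve $\rho$, and $\rho(hx,x)$ depends only on $\pi x$. Put $\supp h=\pi\{x:hx\ne x\}$. We call $\pi$ {\em flexible} if there is $c>0$ with the following property. For every finite $S\subset G$, every $\ep>0$ and every nonempty open $O\subset W$, some gauge map $h$ satisfies
\begin{itemize}
\item $\rho(hsx,shx)\le\ep$ for all $s\in S$ and $x\in V$,
\item $\nu(\supp h)<\ep$,
\item $\rho(hx,x)>c$ on some fiber over $O$.
\end{itemize}

\begin{lem}\label{perturb}
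If $\pi$ is flexible, then there is a strictly ergodic distal extension $V'\to W$ such that $V\times_WV'$ has a minimal subset that is not strictly ergodic. In particular $V$ is not a multiplier.
\end{lem}

\begin{proof}
Let $d$ be a metric on $V$. We choose gauge maps $h_n$ inductively and write $H_n=h_1\cdots h_n$, with $H_0$ the identity. Take a nonempty open set $O_n\subset V$ such that $O_n$ and $H_{n-1}O_n$ have diameter less than $1/n$. Let $h_n$ be given by flexibility for $S_n$, for $\pi O_n$, and for some $\ep_n<\min(2^{-n},\mu(O_n))$. The sets
$$
A_n=\{x\in O_n:\rho(h_nx,x)>c\},\qquad B_n=\{x\in O_n:h_nx=x\}
$$
both have positive measure. We choose the later $\ep_j$ so that
\begin{equation}\label{tails}
\sum_{j>n}\ep_j<\min(\mu(A_n),\mu(B_n)).
\end{equation}

For $g\in S_n$ and all $x$ we have
$$
\rho(H_ngH_n^{-1}x,\,H_{n-1}gH_{n-1}^{-1}x)\le2^{-n}.
$$
So $H_ngH_n^{-1}$ converges uniformly to a map $g'$. These maps define a new action on the space $V$, which commutes with $K$ and covers the action on $W$. Call the new flow $V'$. It is distal, being a group extension of a distal flow.

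Let $W_0$ be the set of $w$ such that each $gw$ lies in only finitely many of the sets $\supp h_n$. It is invariant, and $\nu(W_0)=1$ by the Borel--Cantelli lemma. On each fiber over $W_0$ the sequence $H_n$ is eventually constant. Its limit $H$ is a Borel bijection of $\pi^{-1}W_0$ that commutes with $K$ and satisfies $g'H=Hg$. Every invariant measure on $V'$ projects to $\nu$, so it equals $H_*\mu$. This measure is the Haar lift of $\nu$, and it has full support. Every minimal subset of $V'$ carries an invariant measure, so $V'$ is strictly ergodic.

The measure $\la=(\mathrm{id}\times H)_*\mu$ on $V\times_WV'$ is ergodic. Its support $J$ is distal and has a dense orbit, so $J$ is minimal. Suppose that $J$ is strictly ergodic. If $(x,y)$ and $(x,yk)$ both lie in $J$, then $\mathrm{id}\times k$ preserves $J$ and hence $\la$, which forces $k=e$. Thus $J$ is the graph of a continuous map $H'$, and $H'=H$ a.e.

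By \eqref{tails} there are $x_n\in A_n$ and $y_n\in B_n$ with $H'x_n=H_nx_n$ and $H'y_n=H_{n-1}y_n$. Then
$$
d(H_nx_n,H_{n-1}x_n)\le d(H'x_n,H'y_n)+d(H_{n-1}y_n,H_{n-1}x_n)\to0 .
$$
But $\rho(H_nx_n,H_{n-1}x_n)=\rho(h_nx_n,x_n)>c$. This contradicts the continuity of $\rho$ on the compact set $R_\pi$.
\end{proof}

\begin{lem}\label{flex-conn}
Suppose that $\dim K>0$ and that $W$ is infinite. Suppose also that, for some $x_0\in V$, every $k$ with $x_0k\in Gx_0$ is central in $K$. Then $\pi$ is flexible.
\end{lem}

\begin{proof}
Give the Lie algebra $\mathfrak k$ an $\Ad$-invariant norm. Fix $v\in\mathfrak k$ with $\|v\|\le1$ and $\exp v\ne e$, and fix $0<c<d_K(e,\exp v)$. Let $S,\ep,O$ be given, with $S$ symmetric and containing $e$. Choose $x_1\in Gx_0$ over $O$, and a large integer $n$.

By the hypothesis, $\xi(gx_1k)=\Ad(k^{-1})v$ is well defined on $S^{n+1}x_1K$, which is a finite union of fibers. Extend $\xi$ to a continuous map from $V$ into the unit ball of $\mathfrak k$. After averaging over $K$ we may assume that $\xi(xk)=\Ad(k^{-1})\xi(x)$ everywhere. We have $\xi(sx)=\xi(x)$ for $s\in S$ and $x\in S^nx_1K$. Also $\nu$ has no atoms, since $W$ is infinite and minimal. So $\pi x_1$ has a neighborhood $U$ such that $\nu(S^nU)<\ep$ and
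$$
\|\xi(sx)-\xi(x)\|\le1/n\qquad(s\in S,\ \pi x\in S^nU).
$$
Take a continuous $b:W\to[0,1]$ that vanishes off $U$ and has $b(\pi x_1)=1$. Put
$$
\varphi(w)=\max_{0\le j\le n}\ \max_{g\in S^j}\ (1-j/n)\,b(g^{-1}w).
$$
Then $\varphi(\pi x_1)=1$, $\varphi$ vanishes off $S^nU$, and $|\varphi(sw)-\varphi(w)|\le1/n$ for $s\in S$. Hence $\zeta=(\varphi\circ\pi)\xi$ satisfies $\|\zeta(sx)-\zeta(x)\|\le2/n$ on all of $V$.

The map $h(x)=x\exp\zeta(x)$ is a gauge map with $\supp h\subset S^nU$ and $\rho(hx_1,x_1)>c$. Finally,
$$
\rho(hsx,shx)=d_K(\exp\zeta(sx),\exp\zeta(x)),
$$
which is at most $\ep$ if $n$ is large enough.
\end{proof}

\begin{lem}\label{flex-fin}
Suppose that $K$ is finite and that the following holds for every $n$: the flow $W$ has infinitely many $G_n$-invariant clopen sets, and some gauge map without fixed points commutes with $G_n$. Then $\pi$ is flexible.
\end{lem}

\begin{proof}
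Given $S,\ep,O$, take $n$ with $S\subset G_n$ and $G_nO=W$. An infinite Boolean algebra has arbitrarily many disjoint nonzero elements. So there is a nonempty $G_n$-invariant clopen set $U$ with $\nu(U)<\ep$, and it meets $O$. Let $h$ be the given gauge map over $U$ and the identity elsewhere. Any positive $c<\min_{k\ne e}d_K(e,k)$ will do.
\end{proof}

Let $M=|\Scal_0^d|$, with base point $m_0$.

\begin{lem}\label{regular}
The group $\Aut(M)$ is transitive on $M$. If $W$ is a proper metric factor of $M$, then there is an intermediate metric $K$-extension $V\to W$, where $K$ is a nontrivial compact Lie group.
\end{lem}

\begin{proof}
The definition of a multiplier flow involves no base point. So for every $m\in M$ we have $al(M,m)\subset\Scal_0^d=al(M,m_0)$, and some endomorphism $\tau$ sends $m_0$ to $m$. Choose an endomorphism $\tau'$ that sends $m_0$ into $\tau^{-1}(m_0)$. Then $\tau\tau'$ is the identity. As $\tau'$ is onto, $\tau$ is an automorphism.

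Let $\tilde V\ne W$ be the largest factor of $M$ that is almost periodic over $W$. An automorphism of $M$ that keeps one point in its fiber over $W$ preserves all these fibers, by minimality. It therefore descends to $\tilde V$. So the group $\tilde K$ of automorphisms of $\tilde V$ over $W$ is simply transitive on each fiber. By almost periodicity and minimality, two elements of $\tilde K$ that are close at one point are uniformly close. Thus $\tilde K$ is compact, and $\tilde V\to W$ is a $\tilde K$-extension.

Let $V$ be the quotient of $\tilde V$ by the kernel of a nontrivial finite dimensional representation of $\tilde K$, and let $K$ be the image of this representation. Since $W$ and $K$ are metrizable, the diagonal of $V$ is a $G_\delta$ set. Hence $V$ is metrizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-d}]
(i) We first construct a separable invariant unital $C^*$-algebra $\Acal\subset C(M)$ with two properties. Here $W$ denotes the corresponding metric factor, and $w_0$ the image of $m_0$.
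\begin{enumerate}
\item[(a)] If $gw_0=w_0$, then $gm_0=m_0$.
\item[(b)] Given $a\in\Acal^p$, $f\in C(M)^r$, $n\in\N$ and $\ep>0$, there is $f'\in\Acal^r$ such that for every $m\in M$ some $m'\in M$ satisfies
$$
\|a(m)-a(m')\|<\ep,\qquad\|f'(sm)-f(sm')\|<\ep\quad(s\in S_n).
$$
\end{enumerate}
Countably many functions suffice for (a). For fixed $a$, $r$ and $n$, the compact sets $\{(a(m),(f(sm))_{s\in S_n}):m\in M\}$, with $f\in C(M)^r$, form a separable family in the Hausdorff metric. So countably many tuples $f$ give a dense subfamily. Adjoin their coordinates to the algebra, for all $r$ and $n$ and for a countable dense set of tuples $a$ of each length. Repeating this countably many times and taking the closure gives (b).

Suppose that $W\ne M$, and take $\pi:V\to W$ from Lemma \ref{regular}. Being a factor of $M$, the flow $V$ is a multiplier. We will show that $\pi$ is flexible, contrary to Lemma \ref{perturb}. Let $x_0\in V$ be the image of $m_0$.

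Suppose first that $\dim K>0$. By (a), $gx_0=x_0k$ implies $k=e$. Also $W$ is infinite, since otherwise (a) would make the dense orbit $Gx_0$ finite. So Lemma \ref{flex-conn} applies.

Suppose next that $K$ is finite, and fix $n$. By compactness there is $f\in C(V)^r$ with $\|f(x)-f(xk)\|\ge1$ for all $x$ and all $k\ne e$. Since $\pi$ is open, there is $\delta>0$ with the following property: if $d(\pi x',w)<\delta$, then some $x\in\pi^{-1}w$ has $\|f(sx)-f(sx')\|<1/6$ for all $s\in S_n$. Choose $a\in C(W)^p$ such that $\|a(w)-a(w')\|<1/6$ implies $d(w,w')<\delta$. Now (b), with $\ep=1/6$, yields $f'\in C(W)^r$ such that over each $w$ there is a point $x$ with
$$
\|f'(sw)-f(sx)\|\le1/3\qquad(s\in S_n).
$$
The inequality for $s=e$ already determines $x$; call it $\sigma_n(w)$. The section $\sigma_n$ has a closed graph, so it is continuous. The other inequalities say that $\sigma_n(sw)=s\sigma_n(w)$ for $s\in S_n$.

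For a fixed $k_0\ne e$, the gauge map $\sigma_n(w)k\mapsto\sigma_n(w)k_0k$ commutes with $G_n$ and has no fixed point. If $W$ had only finitely many $G_n$-invariant clopen sets, there would be only finitely many continuous $G_n$-equivariant sections. One of them would equal $\sigma_j$ for infinitely many $j$, and its image would be a proper subflow of $V$. So Lemma \ref{flex-fin} applies.

We conclude that $M=W$ is metrizable, that is, $\Scal_0^d$ is separable. The Polish group $\Aut(M)$ acts simply transitively on $M$. By Effros' theorem \cite{Ef}, the orbit maps of a transitive action of a Polish group on a Polish space are open. Hence $\Aut(M)$ is a compact group homeomorphic to $M$. Since $G$ commutes with it, $G$ acts by translations. So $\Scal_0^d$ consists of almost periodic functions.

(ii) By Corollary \ref{cor-per}, $\widehat G$ is a factor of $M$. Suppose that it is a proper factor, and take $V\to\widehat G$ from Lemma \ref{regular}. If $K$ were finite, Lemma \ref{finite}(ii) would embed $V$ in the product of $\widehat G$ and a finite flow. This would give $al(V,x_0)\subset\Pcal$ and $V=\widehat G$. So $\dim K>0$.

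By Malcev's theorem \cite{Ma}, finitely generated linear groups are residually finite. Hence an element $g$ that is trivial in $\widehat G$ is trivial in every finite dimensional unitary representation of $G$. By (i) and the Peter--Weyl theorem, it acts trivially on $M$. Thus $gx_0=x_0k$ implies $k=e$, and as before $\widehat G$ is infinite. Lemmas \ref{flex-conn} and \ref{perturb} show that $V$ is not a multiplier, a contradiction.

(iii) By (i), $\Scal_0^d$ is the closed span of the group $\Lambda$ of characters that it contains. Let $1\ne\chi\in\Lambda$, and put $K=\overline{\chi(G)}$. Let $\Lambda'$ be a countable group of characters with $\Lambda'\cap\langle\chi\rangle=\{1\}$, and let $W$ be the rotation flow dual to $\Lambda'$. Then $V=W\times K$ is a minimal rotation and a $K$-extension of $W$. For any extension $V'\to W$ we have $V\times_WV'\cong K\times V'$, and $K$ is a multiplier. By Lemma \ref{perturb}, $V\to W$ cannot be flexible.

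Suppose that $\chi$ has infinite order. If $G$ has infinitely many characters of finite order, take for $\Lambda'$ a countably infinite group of such characters. Otherwise only countably many characters have a nonzero power in $\langle\chi\rangle$. The dual of $G$ is uncountable, so we can take for $\Lambda'$ the cyclic group generated by some other character. In both cases $W$ is infinite, and Lemma \ref{flex-conn} gives a contradiction. Hence $\Scal_0^d\subset\Pcal$. If some $G/G_n$ is divisible, equality follows from Lemma \ref{star} and Corollary \ref{cor-per}.

Suppose that no $G/G_n$ is divisible. For each $n$ there is then a character $\chi_n$ of prime order that is trivial on $G_n$. If $\Lambda\ne\{1\}$, choose $\chi\in\Lambda$ of prime order, and choose $n_0$ such that $\chi$ is nontrivial on $G_{n_0}$. The group $\Lambda'=\langle\chi_j:j\ge n_0\rangle$ is trivial on $G_{n_0}$, so it meets $\langle\chi\rangle$ trivially. For each $n\ge n_0$, infinitely many of the $\chi_j$ with $j\ge n$ are distinct, and their level sets in $W$ are $G_n$-invariant clopen sets. A nontrivial translation of $K$ gives a gauge map without fixed points that commutes with $G$. Now Lemma \ref{flex-fin} gives a contradiction.
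\end{proof}

\section{Free strictly ergodic flows exist for every group}\label{sec-free}

Our next aim is the following theorem. It adds unique ergodicity to \cite[Theorem 1.2(i)]{GTWZ}.

\begin{thm}\label{free}
For every metric minimal flow $X$ there is a free, zero dimensional, metric, strictly ergodic flow $W$ such that $X\times W$ is minimal.
\end{thm}

We obtain minimality by inserting patterns at sparse markers, as in \cite{W12,GTWZ}. For disjointness we use the separated covering property, proved in \cite[Theorem 1.1 and Section 2]{GTWZ}.

\begin{thm}\label{scp}
Let $X$ be a minimal flow, $O\subset X$ a nonempty open set and $D\subset G$ a finite set. Then there is a finite $T\subset G$ such that $T^{-1}O=X$ and the sets $Dt$, $t\in T$, are pairwise disjoint.
\end{thm}

Put $D_n=S_n\setminus\{e\}$. An {\em $n$-coloring} of a subset of a $G$-set is a map $c$ into $\{0,\dots,|D_n|\}$ such that $c(dp)\ne c(p)$ whenever $d\in D_n$ and both sides are defined. Let $\Sigma_n$ be the subshift of all $n$-colorings of $G$. No element of $D_n$ has a fixed point in $\Sigma_n$, so $P=\prod_n\Sigma_n$ is a free flow. A continuous $n$-coloring $c$ of a flow defines the equivariant map $p\mapsto(c(gp))_{g\in G}$ into $\Sigma_n$.

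We use three standard greedy constructions. In the last two, one partitions the space into small clopen sets and treats these one at a time.
\begin{itemize}
\item An $n$-coloring of a subset of $G$ extends to $G$.
\item In a zero dimensional flow on which no element of $D_n$ has a fixed point, a continuous $n$-coloring of a clopen set extends continuously to the whole flow. In particular there are continuous equivariant maps $\Sigma_m\to\Sigma_n$ for $m\ge n$.
\item For every finite $B\ni e$ there is a clopen {\em $B$-marker} $U\subset P$. This means that the sets $bU$, $b\in B$, are disjoint and that $B^{-1}BU=P$.
\end{itemize}

Let $A=\{1,\dots,N\}$, and let $\beta$ be the uniform product measure on $A^G$. Given $\omega\in A^G$, call $g$ {\em good} if $\omega(dg)\ne\omega(g)$ for all $d\in D_n$. Treat the good points in increasing order of $\omega(g)$, and give each the least color not yet used on $D_ng$. Mark the other points with $*$. This defines a continuous equivariant map $\kappa$ from $A^G$ to partial $n$-colorings, and
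\begin{equation}\label{kappa}
\beta\{\omega:\kappa(\omega)(e)=*\}\le|D_n|/N .
\end{equation}
A limit point of the measures $\kappa_*\beta$, as $N\to\infty$, is an invariant measure on $\Sigma_n$.

The next lemma is a form of the Ab\'ert--Weiss theorem \cite{AW} in which one continuous map serves all invariant measures. For measurable and Borel refinements of that theorem see \cite{B}. Our proof uses the method of conditional expectations from probabilistic combinatorics.

\begin{lem}\label{aw}
Let $u:A^G\to\R^r$ be locally constant and let $\ep>0$. There is a continuous equivariant map $\theta:P\to A^G$ such that
$$
\Big\|\int u\circ\theta\,d\nu-\int u\,d\beta\Big\|\le\ep
$$
for every invariant measure $\nu$ on $P$.
\end{lem}

\begin{proof}
We use the Euclidean norm. Assume that $\|u\|\le1$ and that $u$ depends only on the coordinates in a finite set $E\ni e$. Take a $B$-marker $U$ with $2|E||B|^{-1/2}\le\ep$. Order $B^{-1}B$ with the elements of $B$ first. Assign each $p\in P$ to $h^{-1}p$, where $h$ is the first element for which this point lies in $U$. Cutting $U$ into small clopen pieces $U_1,\dots,U_J$, we obtain a partition of $P$ into towers $C_jU_j$ with $C_j\supset B$. We may assume that, for each $j$, the sets $hU_j$ with $h\in EE^{-1}C_j$ are disjoint.

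We define a continuous map $a:P\to A$ on one tower after another, and set $\theta(p)(g)=a(gp)$. Let $u_j(p)$ be the expectation of $u(\omega)$ when $\omega(g)=a(gp)$ for $gp$ in the first $j$ towers, and the other coordinates are independent and uniform. Then $u_0=\int u\,d\beta$ and $u_J=u\circ\theta$. The difference $u_j-u_{j-1}$ vanishes off $E^{-1}C_jU_j$.

Suppose that $a$ has been defined on the first $j-1$ towers. For $p\in U_j$ and $b\in A^{C_j}$ let
$$
\Phi_p(b)=\sum_{h\in E^{-1}C_j}\E\,u(h\omega).
$$
Here $\omega(g)=a(gp)$ for $gp$ in the first $j-1$ towers, $\omega|_{C_j}=b$, and the other coordinates are independent and uniform. Changing one coordinate of $b$ changes $\Phi_p(b)$ by at most $2|E|$. Let $\overline\Phi_p$ be the mean of $\Phi_p$ for uniformly distributed $b$. By the orthogonality of martingale differences, the mean of $\|\Phi_p-\overline\Phi_p\|^2$ is at most $4|E|^2|C_j|$. So there is $b_p$ with
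$$
\|\Phi_p(b_p)-\overline\Phi_p\|\le2|E||C_j|^{1/2}\le\ep|C_j| .
$$
The function $\Phi_p$ is locally constant in $p$, so we can choose $b_p$ to be locally constant too. Put $a(gp)=b_p(g)$ for $g\in C_j$.

For $p\in U_j$ and $g\in EE^{-1}C_j$, the point $gp$ lies in the $j$th tower only when $g\in C_j$. Hence
$$
\sum_{h\in E^{-1}C_j}(u_j-u_{j-1})(hp)=\Phi_p(b_p)-\overline\Phi_p .
$$
For an invariant $\nu$ this gives $\|\int(u_j-u_{j-1})\,d\nu\|\le\ep|C_j|\nu(U_j)$. The sum of these bounds over $j$ is $\ep$.
\end{proof}

\begin{lem}\label{step}
Let $E,F\subset G$ be finite sets, let $c_*\in\Sigma_n$ and let $\ep>0$. There are $m>n$ and a continuous equivariant map $\psi:\Sigma_m\to\Sigma_n$ with the following properties.
\begin{enumerate}
\item[(i)] The distributions of $\psi(\cdot)|_E$ under any two invariant measures are within $\ep$ in total variation.
\item[(ii)] Every orbit in $\psi(\Sigma_m)$ contains a point that agrees with $c_*$ on $F$.
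\end{enumerate}
\end{lem}

\begin{proof}
We first construct such a map on $P$. We may assume that $e\in E$. Let $\eta>0$ be small, and take $N>|D_n|/\eta$. By Lemma \ref{aw} there is a map $\theta$ such that, under every invariant measure, the distribution of $\kappa(\theta p)|_E$ is within $\eta$ of the distribution of $\kappa(\omega)|_E$ under $\beta$. By \eqref{kappa}, $c_0(p)=\kappa(\theta p)(e)$ is a continuous $n$-coloring of a clopen set whose complement has measure less than $2\eta$.

Take a $B$-marker $U$ with $B\supset S_nF$ and $|B|>|S_nF|/\eta$. Erase $c_0$ on $S_nFU$. Then give the point $gp$ the color $c_*(g)$, for $g\in F$ and $p\in U$. The result is an $n$-coloring of a clopen set, and we extend it to a continuous $n$-coloring $c$ of $P$. The set where $c\ne c_0$ has measure less than $3\eta$ for every invariant measure. So the associated map $P\to\Sigma_n$ satisfies (i) if $2(3|E|+1)\eta<\ep$. It satisfies (ii) because every orbit meets $U$.

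As $c$ is locally constant, this map factors through $\Sigma_1\times\dots\times\Sigma_m$ for some $m>n$. Invariant measures on this product lift to $P$, since each remaining factor has an invariant measure. So (i) and (ii) hold on the product. Finally, compose with a continuous equivariant map from $\Sigma_m$ into the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $O_1,O_2,\dots$ be a base of nonempty open sets for $X$. We define $1=n_1<n_2<\cdots$ and maps $\psi_j:\Sigma_{n_{j+1}}\to\Sigma_{n_j}$ inductively. At step $j$, choose a finite set $E_j$ such that the $E_j$-coordinates of a point of $\Sigma_{n_j}$ determine the $S_j$-coordinates of its images in $\Sigma_{n_i}$, for all $i\le j$.

For each $i\le j$ and each pattern $q$ of $\Sigma_{n_j}$ on $E_j$, Theorem \ref{scp} gives a finite set $T_{i,q}$ such that $T_{i,q}^{-1}O_i=X$ and the sets $S_{n_j}E_jt$, $t\in T_{i,q}$, are disjoint. Right translation of $T_{i,q}$ preserves both properties. So we may assume that all these sets, for all pairs $(i,q)$, are disjoint. There is then $c_*\in\Sigma_{n_j}$ with $c_*(gt)=q(g)$ for all $g\in E_j$ and $t\in T_{i,q}$.

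Let $\psi_j$ be given by Lemma \ref{step} for $E_j$, $F=\bigcup E_jT_{i,q}$, $c_*$ and $\ep=1/j$. Suppose that $c$ agrees with $c_*$ on $F$. For any $x\in X$, some $t\in T_{i,q}$ has $tx\in O_i$, and also $(tc)|_{E_j}=q$. Thus every orbit in $X\times\psi_j(\Sigma_{n_{j+1}})$ meets $O_i\times[q]$, where $[q]$ is the cylinder set of $q$.

Let $W=\varprojlim(\Sigma_{n_j},\psi_j)$. It is free because $n_j\to\infty$. It carries an invariant measure, since an inverse limit of nonempty compact sets of invariant measures is nonempty. For all large $j$, a given clopen subset of $W$ is the preimage of a union of cylinders $[q]$ over $E_j$. So Lemma \ref{step}(i) shows that the invariant measure is unique, and the previous paragraph shows that $X\times W$ is minimal.
\end{proof}

\section{Unrestricted multipliers are constant for every group}\label{sec-const}

We can now treat the first half of Glasner's theorem.

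\begin{thm}\label{main}
Let $X$ be a metric strictly ergodic flow with more than one point. There is a free, metric, strictly ergodic flow $Y$ such that $X\times Y$ is minimal but not uniquely ergodic. Consequently $\Scal_0=\C$.
\end{thm}

As in \cite{G}, the second invariant measure will be a graph joining. In place of Lehrer's theorem we prove a strictly ergodic version, valid for all countably infinite groups, of the Furstenberg--Weiss theorem on almost one-to-one extensions \cite{FW}. For related results on residually finite groups see \cite{CG}.

\begin{thm}\label{fw}
Let $(W,\nu)$ and $(X,\mu)$ be metric strictly ergodic flows, with $W$ free and zero dimensional. Suppose that $W\times X$ is strictly ergodic. Then there is a metric strictly ergodic extension $\pi:Y\to W$, measurably isomorphic to $W\times X$, such that every nonempty open subset of $Y$ contains $\pi^{-1}(O)$ for some nonempty open $O\subset W$.
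\end{thm}

We will overwrite the $X$-coordinate on a sequence of sparse towers. The difficulty is that the boundaries of these towers may create new invariant measures. For amenable groups we keep the boundaries small. For the other groups we make the transition slowly, through a flow that has no invariant measure. Fix $x_0\in X$.

\begin{lem}\label{reset}
There are a metric flow $(Z,d)$ containing $X$, all of whose invariant measures are carried by $X$, and clopen sets $B_i\subset W$ with $\nu(B_i)\le2^{-i}$, with the following property. For every $n$, every finite $F\ni e$ and every $\eta>0$, there are nonempty clopen sets $U,A\subset W$ and a continuous map $(w,z)\mapsto r^w(z)$ from $W\times Z$ to $Z$ such that
\begin{enumerate}
\item[(i)] $\nu(A)<\eta$, and $r^w$ is the identity for $w\notin A$;
\item[(ii)] $r^{gu}(z)=gx_0$ for all $g\in F$, $u\in U$ and $z\in Z$;
\item[(iii)] $d(r^{sw}(sz),s\,r^w(z))\le\eta$ whenever $i\le n$, $s\in S_i$ and $w\notin B_i$.
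\end{enumerate}
\end{lem}

\begin{proof}
In both cases below we choose a finite set $C\supset F$. We then take a nonempty clopen set $U$ so small that the sets $gU$, $g\in S_nC$, are disjoint and that $A=CU$ has measure less than $\eta$. This is possible because $W$ is free.

Suppose first that $G$ is not amenable. Take a metric flow $X'$ with no invariant measure, and let $Q$ be the flow of probability measures on $X'$. Identifying points with Dirac measures, put
$$
Z=\{(1-t)x+tq:\ x\in X,\ q\in Q,\ 0\le t\le1\},
$$
a closed invariant set of measures on $X\sqcup X'$. The barycenter of an invariant measure on $Z$ is invariant, so it gives no mass to $X'$. Hence that measure is carried by $X$. We take $B_i=\emptyset$.

The path
$$
p_t(z,x,q)=
\begin{cases}
(1-t)z+tq,&0\le t\le1,\\
(2-t)q+(t-1)x,&1\le t\le2,
\end{cases}
$$
joins $z\in Z$ to $x\in X$ inside $Z$. It is jointly continuous, and $gp_t(z,x,q)=p_t(gz,gx,gq)$. Fix $q_0\in Q$ and a small $\delta>0$. Let $\ell(g)$ be the least $k$ with $g\in S_n^kF$, or $\infty$ if there is none. Put $t(g)=\max(0,2-\delta\ell(g))$ and $C=\{g:t(g)>0\}$. Define
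$$
r^{gu}(z)=p_{t(g)}(z,gx_0,gq_0)\qquad(g\in S_nC,\ u\in U),
$$
and let $r^w$ be the identity for all other $w$. Then (i) and (ii) hold. Let $s\in S_n$. If neither $w$ nor $sw$ lies in $A$, the two points in (iii) coincide. Otherwise $w=gu$ with $g,sg\in S_nC$, and the two points are the values of one path $p_t(sz,sgx_0,sgq_0)$ at the times $t(sg)$ and $t(g)$. These times differ by at most $\delta$, so (iii) holds when $\delta$ is small.

Suppose now that $G$ is amenable, and take $Z=X$. The orbit relation of $(W,\nu)$ is hyperfinite \cite{OW}. So for any finite $S$ and $\delta>0$ there is a Borel map $\gamma:W\to G$ such that $b(w)=\gamma(w)w$ satisfies
$$
\nu\{w:b(sw)\ne b(w)\text{ for some }s\in S\}<\delta .
$$
Approximating $\gamma$ in measure, we may take it to be locally constant.

Let $b_0$ be the identity. Given $b_i(w)=\gamma_i(w)w$, with $\gamma_i$ locally constant of finite range $\Gamma$, take $b$ as above for $S=\Gamma S_{i+1}\Gamma^{-1}$ and $\delta=2^{-i-1}/|\Gamma|$. Put $b_{i+1}=b\circ b_i$. For $s\in S_{i+1}$ we have $b_i(sw)\in Sb_i(w)$, and taking preimages under $b_i$ multiplies measure by at most $|\Gamma|$. Hence the sets
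$$
B_i=\{w:b_i(sw)\ne b_i(w)\text{ for some }s\in S_i\}
$$
satisfy $\nu(B_i)\le2^{-i}$. They are clopen by freeness.

Given $n$ and $F$, fix $u_0\in W$ and let $C=\{g:b_n(gu_0)\in b_n(Fu_0)\}$, which is a finite set. Take $U\ni u_0$ so small that, in addition, $u\mapsto\gamma_n(gu)$ is constant on $U$ for each $g\in S_nC$. Put $r^{gu}(z)=gx_0$ for $g\in C$ and $u\in U$, and let $r^w$ be the identity off $A$. If $i\le n$, $s\in S_i$ and $w\notin B_i$, then $b_n(sw)=b_n(w)$. By the choice of $C$ and $U$, either $w$ and $sw$ both lie outside $A$, or $w=gu$ with $g,sg\in C$. In both cases the two points in (iii) coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fw}]
Let $\Omega=W\times Z^{\N\times G}$. We write its points as $(w,\xi)$, with coordinates $\xi_i(g)$, and $G$ acts by $h(w,\xi)=(hw,(\xi_i(gh))_{i,g})$. Choose a base of open sets $\Omega_1,\Omega_2,\dots$ such that $\Omega_j$ depends only on $w$ and on the $\xi_i(g)$ with $i\le j$ and $g\in S_j$.

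We apply Lemma \ref{reset} for $n=1,2,\dots$, with data $F_n$ and $\eta_n<2^{-n}$, and obtain $U_n$, $A_n$ and $r_n$. Put $R^w_{i,n}=r_i^w\circ\dots\circ r_n^w$, with $R^w_{i,n}$ the identity if $i>n$. Define a continuous equivariant map $\Theta_n:W\times Z\to\Omega$ by
$$
\Theta_n(w,z)=\big(w,(R^{gw}_{i,n}(gz))_{i,g}\big).
$$
The data are chosen inductively, subject to two requirements.

First, $F_{n+1}$ is so large that the following holds. If $j\le n$ and $\Omega_j$ meets $\Theta_n(W\times X)$, then for every $u\in W$ there is $h$ with
\begin{equation}\label{visit}
S_nh\subset F_{n+1},\qquad\Theta_n(hu,hx_0)\in\Omega_j .
\end{equation}
This is possible because $W\times X$ is minimal.

Second, $\eta_n$ is so small that
\begin{equation}\label{defect}
d\big(R^{sw}_{i,n}(sz),\,sR^w_{i,n}(z)\big)<2^{-i}
\qquad(i\le n,\ s\in S_i,\ w\notin B_i,\ z\in Z).
\end{equation}
For $i=n$ this follows from Lemma \ref{reset}(iii). For $i<n$, the left side at stage $n-1$ has maximum less than $2^{-i}$, by compactness. By Lemma \ref{reset}(iii) and the uniform continuity of $R_{i,n-1}$, this maximum grows arbitrarily little if $\eta_n$ is small.

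Let $W_0$ be the set of $w$ such that each $gw$ lies in only finitely many of the sets $A_n\cup B_n$. It is invariant and has measure one. For $w\in W_0$ each coordinate of $\Theta_n(w,z)$ is eventually constant; let $\Theta(w,z)$ be the limit. Define $Y$ to be the support of $\Theta_*(\nu\times\mu)$, and let $\pi$ be the projection to $W$. Every $(w,\xi)\in Y$ satisfies
\begin{gather}
\xi_i(g)=r_i^{gw}(\xi_{i+1}(g)),\label{rel1}\\
d(\xi_i(sg),s\xi_i(g))\le2^{-i}\qquad(s\in S_i,\ gw\notin B_i).\label{rel2}
\end{gather}
Indeed these conditions are closed, and they hold on the image of $\Theta$ by construction and by \eqref{defect}.

Let $y=(w,\xi)\in Y$ with $w\in W_0$. By \eqref{rel1}, $\xi_i(g)$ is eventually constant in $i$. By \eqref{rel2}, its eventual value is $gz$, where $z=\lim_i\xi_i(e)$. Using \eqref{rel1} again, we get $y=\Theta(w,z)$. The map $y\mapsto(w,z)$ is Borel and equivariant. Any invariant measure on $Y$ projects to $\nu$, so it is the image under $\Theta$ of an invariant measure on $W\times Z$. The latter is carried by $W\times X$, and so it equals $\nu\times\mu$. Thus $Y$ is uniquely ergodic and measurably isomorphic to $W\times X$.

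Suppose that $\Omega_j$ meets $Y$. Then it contains a point $\Theta(w,x)$ with $x\in X$, and hence it contains $\Theta_n(w,x)$ for some $n\ge j$. Choose $h$ as in \eqref{visit} for some $u\in U_{n+1}$. The set
$$
O=\{hu':u'\in U_{n+1},\ \Theta_n(hu',hx_0)\in\Omega_j\}
$$
is open and nonempty. Let $(hu',\xi)\in\pi^{-1}(O)$ and $g\in S_n$. Since $gh\in F_{n+1}$, Lemma \ref{reset}(ii) and \eqref{rel1} give $\xi_{n+1}(g)=ghx_0$. By \eqref{rel1}, the coordinates $\xi_i(g)$ with $i\le n$ then agree with those of $\Theta_n(hu',hx_0)$. So $\pi^{-1}(O)\subset\Omega_j$. This is the last assertion of the theorem. Since $W$ is minimal, it also shows that $Y$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W$ from Theorem \ref{free}. If $X\times W$ is not uniquely ergodic, put $Y=W$. Otherwise take $Y$ from Theorem \ref{fw}; it is free because it extends $W$.

In the latter case, every nonempty open subset of $X\times Y$ contains the preimage of a nonempty open subset of the minimal flow $X\times W$. Hence $X\times Y$ is minimal. The system $(X,\mu)$ is a measurable factor of $Y$, so $X\times Y$ carries a graph joining as well as the product measure. These two invariant measures differ, because $\mu$ is not a point mass.

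Finally, let $f\in\Scal_0$. Testing $f$ against the one point flow shows that $X_f$ is strictly ergodic. If $f$ is not constant, we can apply the first assertion to $X=X_f$. For any $y\in Y$ the orbit closure of $(f,y)$ is then $X_f\times Y$, which is not strictly ergodic. So $f$ is constant.
\end{proof}

\end{document}
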